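\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\df}{\colon}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}

\begin{document}


\title{Geometrically irreducible algebras without loops}
\author{Claude}
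\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional algebra is \emph{geometrically irreducible} if its
module varieties have only irreducible connected components.
Bobi\'nski and Schr\"oer proved that an algebra without loops has this
property exactly when it is hereditary.
We give a short proof of their theorem, in which the only geometric tool
is the density of a non-empty open subset of an irreducible variety.
The argument treats each vertex separately.
It shows that over any geometrically irreducible algebra, a simple module
without self-extensions has projective and injective dimension at most one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction and main result}


\subsection{Introduction}
Fix an algebraically closed field $K$ and a finite-dimensional
$K$-algebra $A$.
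The $A$-module structures on $K^d$ form an affine scheme $\md(A,d)$.
Following Bobi\'nski and Schr\"oer \cite{BS1}, we say that $A$ is
\emph{geometrically irreducible} if every connected component of every
$\md(A,d)$ is irreducible.
The basic examples are the \emph{hereditary} algebras, i.e.\ those with
$\gldim(A) \le 1$.
Bongartz \cite{Bo} characterized them by the smoothness of all $\md(A,d)$.

By \cite{Bo}, geometric irreducibility is invariant under Morita
equivalence.
From now on we therefore take $A = KQ/\cI$ for a quiver $Q$ and an
admissible ideal $\cI$.
Again by \cite{Bo}, geometric irreducibility then means that the scheme
$\rep(A,\bd)$ of representations of $A$ is irreducible for every dimension
vector $\bd$.
As in \cite{BS1}, we work with this form of the definition.

\subsection{Main result}
Our purpose is to give an elementary proof of the main theorem of
\cite{BS1} and of its corollary.

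\begin{Thm}[{Bobi\'nski, Schr\"oer \cite[Theorem~1.3]{BS1}}]
\label{thm:intro}
If $Q$ is a quiver without loops, then the following conditions on
$A = KQ/\cI$ are equivalent:
\begin{itemize}

\item[(i)]
$A$ is geometrically irreducible;

\item[(ii)]
$A$ is hereditary.

\end{itemize}
\end{Thm}

\begin{Cor}[{\cite[Corollary~1.4]{BS1}}]\label{cor:intro}
An algebra of finite global dimension is geometrically irreducible if and
only if it is hereditary.
\end{Cor}

The proof yields a stronger statement, which concerns the simple module
$S_i$ at one vertex $i$ and allows loops at all other vertices.

\begin{Prop}\label{prop:intro}
Suppose that $A = KQ/\cI$ is geometrically irreducible, and that $Q$ has
no loop at $i$.
Then $\pdim(S_i) \le 1$ and $\idim(S_i) \le 1$.
\end{Prop}

That these two dimensions are finite follows already from
\cite[Proposition~4.2]{BS1}.

Here is the idea.
If the vector space at $i$ is large enough, then in a generic
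representation the arrows $a$ starting in $i$ are jointly surjective.
They can thus be cancelled from any equation $\sum_a x_aa = 0$ in $A$, so
each $x_a$ annihilates the generic representation.
By irreducibility it annihilates all representations with the same
dimension vector, and we can arrange that one of them is faithful.

\subsection{Earlier work}
The proof of Theorem~\ref{thm:intro} in \cite{BS1} first excludes oriented
cycles.
It then passes to a linear quiver with multiple arrows, attaches a loop to
each vertex, and computes the rank vectors of the projective modules, using
locally free modules and a tensor algebra.
Finally it compares the dimensions of two orbits, one of which is open by
Voigt's Lemma.
Bobi\'nski and Zwara \cite[Proposition~5.6]{BZ} extended the theorem to
certain quivers with loops, by a reduction to the same orbit computation
\cite[Proposition~5.4]{BS1}.

Once oriented cycles are excluded, one can also deduce the theorem from
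two later results of Bobi\'nski and Schr\"oer
\cite[Theorems~1.5 and~1.6]{BS2}.
The first provides a generically $\tau$-regular component in each
$\rep(A,\bd)$ if $Q$ is acyclic.
The second says that $A$ is hereditary if all components are generically
$\tau$-regular.

None of these steps or results is used below.
In particular, we do not need to know in advance that $Q$ is acyclic, we
never modify $Q$, and the group action on $\rep(A,\bd)$ plays no role.

Some of our ingredients do have precedents.
Open sets defined by rank conditions, and shown to be non-empty by setting
most arrows equal to zero, occur in \cite[Lemma~3.1]{BS1}.
Making the dimension vector large at one vertex is a device from
\cite[Proposition~5.4]{BS1}.
There it is applied where a relation ends, whereas we apply it where a
relation starts.
The map formed by all arrows starting in a vertex is familiar from
reflection functors \cite{BGP}.
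Kinser and L\H{o}rincz \cite{KL} used ranks of maps of this kind to
describe irreducible components for algebras with nodes.

\subsection{Notation}
All modules are finite-dimensional left modules.
Paths are composed from right to left, like maps.


\section{Representations and hereditary algebras}


This section only collects standard material.

\subsection{Quivers with relations}
Let $Q = (Q_0,Q_1,s,t)$ be a finite quiver, where an arrow $a$ goes from
$s(a)$ to $t(a)$.
It is a \emph{loop} if $s(a) = t(a)$.
For $i \in Q_0$ we write $e_i$ for the path of length $0$ at $i$, and we
put
$$
\out(i) := \{ a \in Q_1 \mid s(a) = i \}.
$$
Let $\cJ$ be the ideal of $KQ$ generated by the arrows.
An ideal $\cI$ is \emph{admissible} if
$\cJ^m \subseteq \cI \subseteq \cJ^2$ for some $m \ge 2$.
We use the same symbol for a path and for its class in $A = KQ/\cI$.

\subsection{Varieties of representations}
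Let $\bd = (d_i) \in \N^{Q_0}$.
Irreducibility of a scheme of finite type over $K$ can be tested on its
$K$-points, so we regard $\rep(A,\bd)$ as the affine variety of all tuples
$$
M = (M(a)) \in \prod_{a \in Q_1} \Hom_K(K^{d_{s(a)}},K^{d_{t(a)}})
$$
which are annihilated by $\cI$.
Such a tuple is an $A$-module with $e_iM = K^{d_i}$, and every $A$-module
with dimension vector $\bd$ is isomorphic to one of these.
The matrix by which a fixed $x \in A$ acts on $M$ depends polynomially on
$M$.
Hence
$$
\cZ(x) := \{ M \in \rep(A,\bd) \mid xM = 0 \}
$$
is closed in $\rep(A,\bd)$.

\subsection{Hereditary algebras}
A path of positive length which starts in $i$ has the form $pa$ with
$a \in \out(i)$.
So we have an epimorphism of $A$-modules
$$
\pi_i\df \bigoplus_{a \in \out(i)} Ae_{t(a)} \to \rad(Ae_i),
\qquad
(x_a) \mapsto \sum_{a \in \out(i)} x_aa.
$$
For completeness we recall the proof of the following well-known facts.

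\begin{Lem}\label{lem:standard}
For $A = KQ/\cI$ we have:
\begin{itemize}

\item[(i)]
$\pdim(S_i) \le 1$ if and only if $\pi_i$ is injective;

\item[(ii)]
if $A$ is hereditary, then $\cI = 0$.

\end{itemize}
\end{Lem}

\begin{proof}
Since $\cI \subseteq \cJ^2$, the kernel of $\pi_i$ lies in the radical of
its domain.
Thus $\pi_i$ is a projective cover of $\rad(Ae_i)$, and this gives (i).

Let $A$ be hereditary.
Write $\rho \in \cI e_i$ as $\sum_{a \in \out(i)} \rho_aa$ with
$\rho_a \in KQe_{t(a)}$.
By (i) each $\rho_a$ lies in $\cI$.
Hence $\cI = \cI\cJ$, and so $\cI \subseteq \bigcap_m \cJ^m = 0$.
\end{proof}


\section{Vertices without loops}


The next proposition contains the whole argument.

\begin{Prop}\label{prop:main}
Let $A = KQ/\cI$, and let $i$ be a vertex at which $Q$ has no loop.
Put
$$
m := |\out(i)| \cdot \dim(A)
\text{\;\;\; and \;\;\;}
\bd := \dimv(A \oplus S_i^m).
$$
If $\rep(A,\bd)$ is irreducible, then $\pdim(S_i) \le 1$.
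\end{Prop}

\begin{proof}
Let $\cU$ be the set of all $M \in \rep(A,\bd)$ for which
$$
\varphi_M\df K^{d_i} \to \bigoplus_{a \in \out(i)} K^{d_{t(a)}},
\qquad
v \mapsto (M(a)v)_a
$$
is surjective.
This is a maximal rank condition, so $\cU$ is open.

We claim that $\cU$ is non-empty.
For $a \in \out(i)$ we have $t(a) \not= i$, and hence
$d_{t(a)} \le \dim(A)$.
Therefore
$$
\sum_{a \in \out(i)} d_{t(a)} \le m \le d_i,
$$
and we can choose linear maps $M(a)$ for $a \in \out(i)$ such that
$\varphi_M$ is surjective.
Let all other arrows act as zero.
As there is no loop at $i$, no path of length two has both of its arrows
in $\out(i)$.
Thus $M$ is annihilated by $\cJ^2 \supseteq \cI$, and we get $M \in \cU$.
Since $\rep(A,\bd)$ is irreducible, $\cU$ is dense.

Now let $(x_a) \in \Ker(\pi_i)$, and fix $b \in \out(i)$.
Given $M \in \cU$ and $w \in e_{t(b)}M$, the surjectivity of $\varphi_M$
provides some $v \in e_iM$ such that $bv = w$ and $av = 0$ for all other
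$a \in \out(i)$.
Then
$$
x_bw = \sum_{a \in \out(i)} x_aav = 0.
$$
As $x_b = x_be_{t(b)}$, this means that $x_bM = 0$.
So the closed set $\cZ(x_b)$ contains the dense set $\cU$, and is
therefore all of $\rep(A,\bd)$.
In particular, $x_b$ annihilates $A \oplus S_i^m$, which forces $x_b = 0$.
Hence $\pi_i$ is injective, and Lemma~\ref{lem:standard}(i) gives
$\pdim(S_i) \le 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
The bound on $\pdim(S_i)$ is Proposition~\ref{prop:main}.
Transposing matrices identifies $\rep(A,\bd)$ with $\rep(A^\op,\bd)$.
So the same bound holds over $A^\op$, and by duality $\idim(S_i) \le 1$.
\end{proof}

The assumption on $i$ cannot be dropped.
For $c \ge 2$ the algebra $K[X]/(X^c)$ is geometrically irreducible, see
\cite[Proposition~1.5]{BS1}, and its simple module has infinite projective
dimension.


\section{Quivers without loops}


\begin{proof}[Proof of Theorem~\ref{thm:intro}]
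(i) $\implies$ (ii):
Proposition~\ref{prop:main} applies to every vertex of $Q$, so
$$
\gldim(A) = \max\{ \pdim(S_i) \mid i \in Q_0 \} \le 1.
$$

(ii) $\implies$ (i):
By Lemma~\ref{lem:standard}(ii) we have $\cI = 0$.
Thus each $\rep(A,\bd)$ is an affine space, and hence irreducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
We argue as in \cite{BS1}.
The No-Loop Theorem \cite{I,L} states that $Q$ has no loops whenever $\cI$
is admissible and $\gldim(KQ/\cI) < \infty$.
So Theorem~\ref{thm:intro} applies.
\end{proof}


\end{document}
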